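\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Def}{DEFINITION}[section]
\newtheorem{Theo}[Def]{THEOREM}
\newtheorem{Prop}[Def]{PROPOSITION}
\newtheorem{Lem}[Def]{LEMMA}
\newtheorem*{Theo2}{THEOREM}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\slr}{\mathfrak{sl}(2,\mathbb{R})}
\newcommand{\slc}{\mathfrak{sl}(2,\mathbb{C})}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title[Local symmetries of exact $G_2$-structures]{Local symmetries of exact
$G_2$-structures and Anosov flows in dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Lie algebra of infinitesimal automorphisms of the universal cover
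of a closed $7$-manifold endowed with an exact $G_2$-structure. We prove that it
is either zero or $\slr$, and that in the second case the orbit space is a
compact $4$-orbifold on which the structure defines an Anosov flow. This extends
to arbitrary cohomogeneity the theorem of Fino, Mart\'in-Merch\'an and Raffero on
quotients of Lie groups. We also show that exact $G_2$-structures do not collapse
with bounded curvature and diameter.
\end{abstract}

\maketitle

\section{Introduction}

A $G_2$-structure on a manifold $M$ of dimension $7$ is a $3$-form $\varphi$ which
can be written at each point, in a suitable basis, as
\begin{equation}\label{normal}
\varphi=e^{123}-e^1\wedge\omega_1-e^2\wedge\omega_2-e^3\wedge\omega_3,
\end{equation}
where
$$
\omega_1=e^{45}+e^{67},\qquad\omega_2=e^{46}+e^{75},\qquad\omega_3=e^{47}+e^{56}.
$$
Such a form is called positive. It determines a metric and an orientation, for
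which these bases are orthonormal and direct. The structure is closed if
$d\varphi=0$, and exact if $\varphi=d\beta$.

It is a well known problem to decide which closed manifolds, if any, carry an
exact $G_2$-structure (\cite{FMR}, \cite{Ke}). Any closed structure on a manifold
with $b_3=0$ is exact. So is any compact soliton
$\Delta\varphi=\lambda\varphi+L_X\varphi$ of the Laplacian flow with non-zero
torsion, since $\lambda$ is then positive (\cite{Li}).

It is natural to look first for examples with many symmetries. Global symmetries
are very restricted for closed structures (\cite{CS}, \cite{PR1}), and Stokes'
formula excludes them for exact ones. One therefore turns to the symmetries of the
universal cover $\tM$. After the partial results of \cite{FFR} and \cite{FS},
Fino, Mart\'in-Merch\'an and Raffero (\cite{FMR}) used the classification of
solvable Lie algebras and computer algebra to prove the

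\begin{Prop}\label{fmr}
No compact quotient $\Gamma\backslash G$ of a simply connected $7$-dimensional Lie
group carries a $G_2$-structure induced by a left-invariant exact one.
\end{Prop}

Podest\`a and Raffero have moreover classified the closed structures with a
transitive reductive group (\cite{PR2}). These results concern transitive actions.
They leave open the question of which groups can act on $\tM$ with smaller orbits,
as happens for torus bundles or in cohomogeneity one. We answer it as follows.

\begin{Theo2}{\bf\ref{main}}
Let $\varphi$ be an exact $G_2$-structure on a closed connected manifold $M$, and
let $\g$ be the Lie algebra of the vector fields on $\tM$ which preserve $\varphi$.
Then
$$
\g=0\qquad\text{or}\qquad\g\simeq\slr .
$$
In the second case the orbits in $M$ are compact and $3$-dimensional, and their
space is a compact $4$-orbifold which carries an Anosov flow.
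\end{Theo2}

In particular $\tM$ never has cohomogeneity at most $3$. Combining one step of the
proof with the theory of Cheeger, Fukaya and Gromov, we then obtain:

\begin{Theo2}{\bf\ref{collapse}}
For every $D>0$ there is $v>0$ such that every exact $G_2$-structure on a closed
manifold with $|\sec|\leq1$ and diameter at most $D$ has volume at least $v$. Such
manifolds fall into finitely many diffeomorphism types.
\end{Theo2}

Both statements apply to compact Laplacian solitons with non-zero torsion. They are
necessary conditions: we do not settle the existence problem here, with or without
symmetry. Let us point out that Anosov flows in dimension $4$ are not all
suspensions, by recent work of Fenley, Mann and Potrie (\cite{FMP}).

In the first part we collect some linear algebra and draw the direct consequences
of Stokes' formula. In the second part we exclude local torus actions and deduce
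Theorem \ref{collapse}. In the third part we show that $\g$ is semisimple of
dimension at most $6$, we attach a Lyapunov quadratic form to an action of $\slr$,
and we treat $\slc$ by means of Hitchin's invariant of $3$-forms in dimension $6$.
A vanishing lemma is proved in the appendix.

\section{Positive forms and local symmetries}

We recall some classical facts (\cite{HL}, \cite{Br}). A $3$-plane is associative
if $\varphi$ restricts to a unit volume form on it. A $4$-plane is coassociative if
$\varphi$ vanishes on it.

\begin{Lem}\label{linear}
Let $\varphi$ be a positive form on $\R^7$.
\begin{enumerate}
\item $i_u\varphi\wedge i_u\varphi\wedge\varphi=6|u|^2\vol$, and
$\varphi(u,v,\cdot)\neq0$ when $u$ and $v$ are independent.
\item If $\varphi$ vanishes on a subspace $W$ then $\dim W\leq4$. If $\dim W=4$,
then \eqref{normal} holds in a basis such that $W=\langle e_4,\ldots,e_7\rangle$.
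\item Let $A\neq0$ be in the Lie algebra $\g_2$ of the stabilizer of $\varphi$.
There is a splitting $\R^7=\R\oplus\C^3$ in which
$$
\varphi=dt\wedge\tfrac i2\sum dz_j\wedge d\bar z_j+Re(dz_1\wedge dz_2\wedge dz_3),
\qquad A=diag(0,ia,ib,ic),
$$
with $a+b+c=0$.
\end{enumerate}
\end{Lem}

We call $A$ \emph{singular} if $abc=0$. Its kernel is then an associative
$3$-plane. Every maximal torus of $G_2$ contains a circle with singular generator.
If $A$ is not singular, its kernel is a line and no two of $a,b,c$ are opposite.
Every $A$-invariant $2$-plane $P$ is then a complex line of $\C^3$, so that
\begin{equation}\label{regular}
\ker A\oplus P\ \text{ is associative.}
\end{equation}

From now on $M=\Gamma\backslash\tM$ is closed and connected, and $\varphi=d\beta$
is positive. The automorphisms of $(\tM,\varphi)$ form a closed group of
isometries. Its identity component $G$ has Lie algebra $\g$, acts properly and is
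normalized by $\Gamma$. We write $\g_x=\{X\in\g:X(x)=0\}$. The linearization
$X\mapsto(\nabla X)_x$ embeds $\g_x$ in $\g_2$, and $(\nabla X)_xY(x)=[Y,X](x)$ for
$Y\in\g$.

Since $\Gamma$ is cocompact in the automorphism group and $G$ is open in it,
$\Gamma_0=\Gamma\cap G$ is a cocompact lattice of $G$. The average of $g^*\beta$
over $\Gamma_0\backslash G$ is still a $\Gamma$-invariant primitive of $\varphi$.
\emph{We therefore assume that $\beta$ is $G$-invariant.} Cartan's formula then
gives, for $X,Y,Z\in\g$,
\begin{align}
\varphi(X,Y,Z)&=\beta([X,Y],Z)+\beta([Y,Z],X)+\beta([Z,X],Y),\label{three}\\
\varphi(X,Y,\cdot)&=d\big(\beta(X,Y)\big)\qquad\text{if }[X,Y]=0.\label{two}
\end{align}
By \eqref{three}, $\varphi$ vanishes on the orbits of any subalgebra which is
abelian or isomorphic to $\slr$.

\begin{Lem}\label{scalar}
A $\Gamma$-invariant subspace of $\g$ which has a $\Gamma$-invariant scalar product
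is zero.
\end{Lem}

\begin{proof}
Let $(X_j)$ be an orthonormal basis. The form
$\sum i_{X_j}\varphi\wedge i_{X_j}\varphi$ is closed and descends to $M$. Its
product with $\varphi$ is exact and equals $6\sum|X_j|^2\vol$.
\end{proof}

\begin{Def}
A local torus is a non-zero abelian subalgebra $V\subset\g$, normalized by
$\Gamma$, such that $\Lambda=\{X\in V:\exp X\in\Gamma\}$ is a lattice of $V$.
\end{Def}

\begin{Lem}\label{singular}
Let $X\in\g_x$ be non-zero. Suppose either that $X$ belongs to the lattice of a
local torus, or that $\g$ is semisimple. Then $(\nabla X)_x$ is not singular.
\end{Lem}

\begin{proof}
In the first case let $O=\Gamma\cdot X$. This is a closed discrete subset of $\g$,
and we put $\nu=1$. In the second case let $O=\Gamma G\cdot X$. Since $X$ generates
a relatively compact group, $\ad X$ is semisimple, and $O$ is a finite union of
closed adjoint orbits. We then let $\nu$ be the top power of the Kirillov form of
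$O$, defined by means of the Killing form. In both cases $\nu$ is a
$\Gamma$-invariant volume form on $O$.

Suppose that $(\nabla X)_x$ is singular. Let $S\subset\tM\times O$ be the set of
pairs $(y,Y)$ such that $Y(y)=0$ and $(\nabla Y)_y$ has the same characteristic
polynomial as $(\nabla X)_x$. The zero set of a Killing field $Y$ is a submanifold
tangent to $\ker\nabla Y$, along which $\nabla Y$ is parallel. Hence $S$ is a
homogeneous fibre bundle over $O$ whose fibres are associative submanifolds, and
$\varphi\wedge\nu$ is a volume form on $S$.

The set $S$ is closed in $\tM\times\g$, and a Killing field is determined by its
$1$-jet at a point. So $S\to\tM$ is proper and $\Gamma\backslash S$ is a closed
manifold. But $\varphi\wedge\nu=d(\beta\wedge\nu)$ is exact on it, a contradiction.
\end{proof}

\section{Geometry of local torus actions}

\subsection{Non-existence of local tori.}

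\begin{Prop}\label{torus}
An exact $G_2$-structure on a closed manifold has no local torus.
\end{Prop}

\begin{proof}
Let $V$ be a local torus of dimension $k$. The group $\Gamma$ acts on $V$ and
preserves $\Lambda$. The map
$$
h:\tM\to\Lambda^2V^*,\qquad h(X,Y)=\beta(X,Y),
$$
is $\Gamma$-equivariant and $V$-invariant, and its differential is given by
\eqref{two}.

\medskip\emph{Case $k=1$.} Here $\Gamma$ acts by $\pm1$, and Lemma \ref{scalar}
applies.

\medskip\emph{Case $k=2$.} Let $X,Y$ be a basis of $\Lambda$. The function
$h(X,Y)^2$ descends to $M$. At a point where it has a positive maximum, $X$ and $Y$
would be independent with $\varphi(X,Y,\cdot)=0$, which is impossible. So $h=0$, and
$X$ and $Y$ are everywhere dependent. On an open set we have $Y=fX$ with $X\neq0$.
The Killing equation forces $f$ to be constant, a contradiction.

\medskip
For $k\geq3$ we first show that the action is locally free. Suppose that
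$V_x=V\cap\g_x$ is not zero. It is the identity component of the closed subgroup
$\{X:\exp(X)x\in\Gamma x\}$, which contains $\Lambda$. So it is a rational subspace,
and since $\Gamma$ acts freely, $\exp V_x$ is a compact torus. If $\dim V_x\geq2$,
this torus contains a circle with singular generator. If $\dim V_x=1$, its generator
is singular, because the kernel of the linearization contains the tangent space of
the orbit, of dimension $k-1\geq2$. Both contradict Lemma \ref{singular}. Thus the
action is locally free, and $k\leq4$ because $\varphi$ vanishes on the orbits.

\medskip\emph{Case $k=3$.} Every element of $\Lambda^2V$ is decomposable, so $h$ is
a submersion by \eqref{two} and Lemma \ref{linear}. Lift the radial vector field of
$\Lambda^2V^*$ orthogonally to the fibres of $h$. The lift is $\Gamma$-invariant,
hence complete, and its trajectories satisfy $h(x_t)=e^th(x_0)$. Since $h$ is open,
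we can choose $x_0$ such that $h(x_0)$ is non-zero and rational with respect to
$\Lambda$. Choose $\gamma_t\in\Gamma$ such that $\gamma_tx_t$ stays in a compact
set. Then
$$
\gamma_t\cdot h(x_0)=e^{-t}h(\gamma_tx_t)\longrightarrow0\qquad(t\to+\infty).
$$
This is impossible, since the left-hand side is a non-zero element of a fixed
lattice.

\medskip\emph{Case $k=4$.} The orbits are coassociative. They are the fibres of a
Seifert fibration of $M$ over a closed Riemannian $3$-orbifold $B$, oriented by
$\varphi$. We regard $V$ as a flat bundle on $B$, so that $\Omega^p(B,V)$ is the
space of basic, $\Gamma$-equivariant, $V$-valued $p$-forms on $\tM$. This bundle has
the metric of the orbits. It also has a parallel volume form, since $\Gamma$
preserves $\Lambda$ and the orientation of the orbits. In the bases of Lemma
\ref{linear}(2), formula \eqref{two} reads
\begin{equation}\label{positive}
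dh=-\sum_{j=1}^3e^j\otimes\omega_j .
\end{equation}
This is the description of semi-flat structures by positive sections (\cite{Ba},
\cite{Do}).

Write $\omega_j=\langle I_j\,\cdot,\cdot\rangle$, so that $I_1I_2=I_3$. For
$A=\sum e^j\otimes A_j\in\Omega^1(B,V)$ put
$$
c(A)=\sum I_jA_j,\qquad
q(A)=-\omega_1(A_2,A_3)-\omega_2(A_3,A_1)-\omega_3(A_1,A_2).
$$
A direct computation gives
\begin{equation}\label{energy}
2q(A)=|A|^2-|c(A)|^2,\qquad\varphi(e_1-A_1,e_2-A_2,e_3-A_3)=1+q(A).
\end{equation}

Let $\theta$ be the $V$-valued connection form whose kernel is orthogonal to the
orbits. Then $d\theta\in\Omega^2(B,V)$ is closed. By Lemma \ref{vanishing} there is
$A\in\Omega^1(B,V)$ with $dA=-d\theta$ and $c(A)=0$. The distribution
$\ker(\theta+A)$ is therefore integrable, as well as invariant and transverse to the
orbits. The restriction of $\beta$ to it defines a form $b\in\Omega^2(B)$, and $db$
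is the restriction of $\varphi$. By \eqref{energy},
$$
db=\big(1+\tfrac12|A|^2\big)\vol_B,
$$
which contradicts Stokes' formula.
\end{proof}

\subsection{Application to collapse.}

We use the structure theorem of Cheeger, Fukaya and Gromov for bounded diameter
(\cite{CFG}, see also \cite[Theorem 3.5]{Ro}). Given $D$ and $\varepsilon>0$, there
is $v>0$ with the following property. A closed Riemannian $7$-manifold $(M,g)$ with
$|\sec|\leq1$, diameter at most $D$ and volume less than $v$ has a metric
$g_\varepsilon$ such that
$$
e^{-\varepsilon}g\leq g_\varepsilon\leq e^{\varepsilon}g,\qquad
|\nabla^g-\nabla^{g_\varepsilon}|\leq\varepsilon,
$$
and a pure nilpotent Killing structure of positive rank for $g_\varepsilon$, whose
lift to the orthonormal frame bundle $F$ has as orbits nilmanifolds of diameter less
than $\varepsilon$.

\begin{Theo}\label{collapse}
For every $D>0$ there is $v>0$ such that every exact $G_2$-structure on a closed
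manifold with $|\sec|\leq1$ and diameter at most $D$ has volume at least $v$. Such
manifolds fall into finitely many diffeomorphism types.
\end{Theo}

\begin{proof}
Suppose that the volume is smaller than the above constant, for a small
$\varepsilon$. The centre of the Killing structure is a flat bundle of tori acting
on $M$. In other words it is a non-zero abelian algebra $V$ of
$g_\varepsilon$-Killing fields on $\tM$, normalized by $\Gamma$, in which
$\Lambda=\exp^{-1}(\Gamma)$ is a lattice.

For a closed structure, $|\nabla\varphi|^2$ is a universal multiple of the scalar
curvature (\cite{Br}). The components of $\varphi$ therefore define a map
$F\to\Lambda^3(\R^7)^*$ which is $C$-Lipschitz, with $C$ universal. Since the orbits
in $F$ are small, $|\exp(X)^*\varphi-\varphi|\leq C\varepsilon$ for all $X\in V$. If
$\varepsilon$ is small enough, the average of $\exp(X)^*\varphi$ over $V/\Lambda$ is
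thus a positive form. It descends to an exact form on $M$, for which $V$ is a local
torus. This contradicts Proposition \ref{torus}. The last assertion follows from
Cheeger's finiteness theorem (\cite{Ch}).
\end{proof}

\section{Semisimple symmetries and associated flows}

\subsection{Reduction to three Lie algebras.}

We use a theorem of Mostow (\cite[Lemma 3.9]{Mo}, see also \cite{Ge}): if no compact
simple factor of a Levi subgroup of a connected Lie group acts trivially on the
radical, then every lattice meets the nilradical in a lattice.

\begin{Prop}\label{list}
The algebra $\g$ is $0$, $\slr$, $\slr\oplus\slr$ or $\slc$, and $\g_x=0$ on the
principal orbits.
\end{Prop}

\begin{proof}
The sum of the compact simple ideals of $\g$ is zero, by Lemma \ref{scalar} applied
to its Killing form. Mostow's theorem therefore applies to $\Gamma_0\subset G$. A
lattice of a simply connected nilpotent group meets the centre in a lattice. So if
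the nilradical of $\g$ were not zero, its centre would be a local torus. By
Proposition \ref{torus}, $\g$ is semisimple without compact factor.

By Lemma \ref{singular}, no $\g_x$ has rank $2$. Thus each $\g_x$ is $0$,
$\mathfrak u(1)$ or $\mathfrak{su}(2)$. Let $x$ be on a principal orbit, of
codimension $m$, and suppose that $\g_x$ contains some $X\neq0$. Let $\mathfrak z$ be
the centralizer of $X$ in $\g$. As $X$ acts trivially on the normal space of the
orbit,
$$
1=\dim\ker(\nabla X)_x=m+\dim\mathfrak z-1 .
$$
This excludes $\g=\slr$, for which $m=5$. Hence $\g\otimes\C$ has rank $2$, $m=0$,
and $\mathfrak z=\langle X,Z\rangle$ is a Cartan subalgebra. The dimension of $\g$ is
then $10$ or $8$.

If it is $10$, then $\g$ is $\mathfrak{so}(4,1)$ or $\mathfrak{so}(3,2)$, and $\g_x$
is conjugate to $\mathfrak{so}(3)$ or to a simple factor of $\mathfrak{so}(4)$. In
each case $\dim\mathfrak z=4$, a contradiction.

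If it is $8$, then $\g_x=\R X$. With the notation of Lemma \ref{linear}(3), the
largest of $|a|,|b|,|c|$ occurs only once. It corresponds to a plane
$P=\langle E,F\rangle\subset\g$ whose complexification is the sum of two opposite
root spaces. Thus $\tr(\ad Z|_P)=0$ and $[E,F]\in\mathfrak z$. At the point $x$,
\eqref{three} gives
$$
\varphi(Z,E,F)=\tr(\ad Z|_P)\,\beta(E,F)+\beta([E,F],Z)=0,
$$
which contradicts \eqref{regular}.

So $\g_x=0$ and $\dim\g\leq7$. The list follows.
\end{proof}

\subsection{Action of $\slr$.}

Let $\s\simeq\slr$ be an ideal of $\g$. The corresponding subgroup is closed in $G$.
Passing to a double cover of $M$ if necessary, we assume that $\Gamma$ normalizes
$\s$.

\begin{Lem}\label{free}
The action of $\s$ is locally free.
\end{Lem}

\begin{proof}
The set $\Sigma=\{x:\s\cap\g_x\neq0\}$ is closed and $\Gamma$-invariant. At a point of
$\Sigma$ we have $\s\cap\g_x=\R X$, where $X$ is elliptic, and $(\nabla X)_x$ is not
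singular. By the slice theorem, $\Sigma$ is a submanifold with tangent space
$\ker(\nabla X)_x\oplus\s(x)$. It is associative by \eqref{regular}. Since
$\Gamma\backslash\Sigma$ is closed and $\varphi$ is exact, $\Sigma$ is empty.
\end{proof}

\begin{Prop}\label{lyapunov}
The orbit space of $\s$ carries a canonical unit vector field $\xi$ and a canonical
quadratic form $q$, of signature $(2,1)$ and with kernel $\R\xi$, such that $L_\xi q$
is positive definite on the normal bundle of $\xi$.
\end{Prop}

\begin{proof}
Locally $\tM$ is the product of an open set of $SL(2,\R)$ and of a $4$-manifold $U$,
and $\s$ acts by left translations. Choose left-invariant forms $\sigma_i$ such that
$d\sigma_i=\epsilon_i\sigma_j\wedge\sigma_k$ for $(i,j,k)$ cyclic, with
$\epsilon=(1,1,-1)$. The form $\varphi$ is invariant and vanishes on the orbits.
Hence
$$
\varphi=\sum n_i\wedge d\sigma_i+\sum a_i\wedge\sigma_i+\chi,
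$$
where $n_i$, $a_i$ and $\chi$ are forms on $U$. From $d\varphi=0$ we get
$a_i=-dn_i$. The $1$-forms $n_i$ are independent by Lemma \ref{linear}(1). Put
$$
q=\sum\epsilon_in_i^2 .
$$
Up to a universal factor, $q(u)$ is the squared norm, for the Killing form, of the
$2$-form $\varphi(u,\cdot,\cdot)$ on $\s$. So $q$ does not depend on our choices.

Let $\xi$ span $\ker q$ and write $L_\xi n_i=i_\xi dn_i=\sum_jL_{ij}n_j$. The space
$W$ spanned by $\xi$ and by the tangent space of the orbit is coassociative. Let
$\tau$ be the linear form on $W$ which vanishes on the orbit and equals $1$ on $\xi$.
If $u_j\in TU$ satisfies $n_i(u_j)=\delta_{ij}$, the restriction of $i_{u_j}\varphi$
to $W$ is
$$
\alpha_j=d\sigma_j+\sum_iL_{ij}\,\tau\wedge\sigma_i,
$$
and therefore
$$
\alpha_j\wedge\alpha_k=(\epsilon_jL_{jk}+\epsilon_kL_{kj})\,
\tau\wedge\sigma_1\wedge\sigma_2\wedge\sigma_3 .
$$
By Lemma \ref{linear}(2) the $\alpha_j$ form a basis of
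$\langle\omega_1,\omega_2,\omega_3\rangle$, so the matrix
$(\epsilon_jL_{jk}+\epsilon_kL_{kj})$ is definite. But this is the matrix of
$L_\xi q$. It remains to take $\xi$ of unit length for the quotient metric, with the
sign which makes $L_\xi q$ positive.
\end{proof}

\subsection{Action of $\slr\oplus\slr$.}

\begin{Prop}\label{split}
The algebra $\g$ is not $\slr\oplus\slr$.
\end{Prop}

\begin{proof}
Write $\g=\s_1\oplus\s_2$. Suppose that $X=X_1+X_2\neq0$ vanishes at $x$. Then $X_1$
and $X_2$ are elliptic and non-zero, by Lemma \ref{free}. The space $\s_1(x)$ is the
sum of the kernel $\R X_1(x)$ of $(\nabla X)_x$ and of an invariant plane, and
$\varphi$ vanishes on it. This contradicts \eqref{regular}. So $\g$ acts locally
freely.

As $\tM$ is simply connected, the normal geodesics identify it with
$S_1\times S_2\times\R$, where $S_j$ is the simply connected group of $\s_j$. The
group $\Gamma$ acts cocompactly by isometries on the factor $\R$. It thus contains an
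element $\gamma$ which normalizes $\s_1$ and $\s_2$ and translates $\R$ by some
$T>0$.

Apply Proposition \ref{lyapunov} to $\s_1$. On the orbit space $S_2\times\R$, both
$\xi$ and $q$ are invariant under $S_2$ and under $\gamma$. Hence
$$
\xi=f(t)\partial_t+Z(t),
$$
where $Z(t)$ is left-invariant and $f$ is $T$-periodic.

Suppose that $f$ does not vanish. The flow of $\pm\xi$ takes the level $0$ to the
level $T$. Composing with $\gamma^{-1}$, we get a diffeomorphism of $S_2$ which
normalizes the left translations. It acts on the left-invariant fields by an
automorphism $A\in SO(2,1)$, and the form $A^*q-q$ is definite. This is impossible,
since $A$ fixes a non-zero vector.

Suppose now that $f(t_0)=0$, and put $Z=Z(t_0)\neq0$. Along the level $t_0$, the
normal bundle of $\xi$ is trivialized as $(\s_2/\R Z)\oplus\R\partial_t$. In this
trivialization $q$ is constant, and the linearized flow is generated by a constant
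block triangular matrix. Its eigenvalues are $\mu$ and $-\mu$, which come from
$\ad Z$, and $f'(t_0)$. Since $q$ has signature $(2,1)$ and increases strictly along
this linear flow, two eigenvalues have positive real part and one has negative real
part. Thus $f'(t_0)>0$ at every zero of $f$. A periodic function which has a zero
cannot have this property.
\end{proof}

\subsection{Action of $\slc$.}

Hitchin (\cite{Hi}) attaches to a $3$-form $\rho$ on $\R^6$ a quartic invariant
$\lambda(\rho)$. It is negative exactly on the orbit of
$Re(dz_1\wedge dz_2\wedge dz_3)$, and in particular for the restriction of a positive
form to a hyperplane.

Let $z^1,z^2,z^3$ be left-invariant holomorphic forms on $SL(2,\C)$ with
$dz^i=z^j\wedge z^k$, and let $\kappa=\sum(z^i)^2$, a multiple of the complex Killing
form. The real invariant $2$-forms of type $(2,0)+(0,2)$ are precisely the
differentials of the invariant $1$-forms. The $(1,1)$ part of a real invariant
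$2$-form $b$ corresponds to the Hermitian form $Q(Y,Y)=b(Y,iY)$. Define an antilinear
map $A$ by
$$
Q(Y,Y')=\kappa(Y,AY').
$$
Then $A^2$ is complex linear and $\kappa$-symmetric. Its characteristic polynomial is
real and its determinant is non-negative.

\begin{Lem}\label{root}
If $\lambda(db)<0$, the eigenvalues of $A^2$ can be written $a^2,a_2^2,a_3^2$ with
$$
a>a_2+a_3\geq0,
$$
where $a_2$ and $a_3$ are either both non-negative or complex conjugate. The
eigenvalue $a^2$ is simple, is uniquely determined, and depends smoothly on $b$.
\end{Lem}

\begin{proof}
Let $r_1,r_2,r_3$ be the eigenvalues and put
$\Delta=\sum r_i^2-2\sum_{i<j}r_ir_j$. We claim that $\lambda(db)=-C\Delta$ with
$C>0$. Both sides are invariant polynomials in $Q$, and the orbits of the diagonal
forms contain an open set. We may therefore take $Q=\sum a_j|z^j|^2$, so that
$r_j=a_j^2$. With $z^j=x^j+iy^j$ we find
\begin{align*}
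-db={}&(a_1+a_2+a_3)\,y^1y^2y^3+(-a_1+a_2+a_3)\,y^1x^2x^3\\
&+(a_1-a_2+a_3)\,x^1y^2x^3+(a_1+a_2-a_3)\,x^1x^2y^3 .
\end{align*}
For such a form, $\lambda$ is a positive multiple of the product of the four
coefficients, and this product is $-\Delta$.

The eigenline of a simple real eigenvalue of $A^2$ is preserved by $A$, so such an
eigenvalue is non-negative. We can thus write the eigenvalues as $a^2,a_2^2,a_3^2$
with $a\geq0$, and either $a_2,a_3\geq0$, or $a_3=\bar a_2\notin\R$ with
$Re(a_2)\geq0$. Now
$$
\Delta=\big(a^2-(a_2+a_3)^2\big)\big(a^2-(a_2-a_3)^2\big)>0 .
$$
In the first case this means that one of the three numbers, which we call $a$,
exceeds the sum of the two others. In the second case it means that $a>a_2+a_3$.
Uniqueness and simplicity follow. The inequality $a\geq a_2+a_3$ passes to limits and
is strict when $\Delta>0$. So $a$ is continuous, and it is smooth because $a^2$ is a
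simple non-zero root.
\end{proof}

\begin{Prop}\label{complex}
The algebra $\g$ is not $\slc$.
\end{Prop}

\begin{proof}
The group $SL(2,\C)$ acts on $\tM$ with cohomogeneity one. Since $\tM$ is simply
connected and $\Gamma$ acts cocompactly, the orbit space is either $\R$ or a compact
interval whose ends are orbits of dimension less than $6$. Let $x(t)$ be a normal
geodesic. Pulling back by $(g,t)\mapsto g\,x(t)$, we write
$$
\beta=b_t+dt\wedge\eta_t,\qquad\varphi=db_t+dt\wedge(\dot b_t-d\eta_t),
$$
with $b_t$ and $\eta_t$ left-invariant. On the principal orbits $\lambda(db_t)<0$, and
Lemma \ref{root} provides a positive function $a(t)$.

\medskip\emph{The function $a$ is strictly monotone.} The eigenline of $a^2$ is not
isotropic, because $a^2$ is a simple eigenvalue of a symmetric operator. Let $e(t)$
span it, with $\kappa(e,e)=1$. Then $Ae=fe$, where $f=Q_t(e,e)=\pm a$. Hence
$Q_t(Y,e)=0$ as soon as $\kappa(Y,e)=0$. This applies to $Y=\dot e$, and since
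$d\eta_t$ vanishes on complex lines we get
$$
\dot f=\dot Q_t(e,e)=(\dot b_t-d\eta_t)(e,ie).
$$
It also applies to the elements of $[e,\g]$, which gives $db_t(e,ie,\cdot)=0$.
Therefore $\varphi(e,ie,\cdot)=\dot f\,dt$, and $\dot f\neq0$ by Lemma
\ref{linear}(1).

The function $a$ is unchanged by the real automorphisms of $\g$, so it is
$\Gamma$-invariant. As it is monotone, the orbit space is not $\R$.

\medskip\emph{The function $a$ increases away from each end.} Suppose that $x(0)$
lies on an end orbit. If $\g_{x(0)}=\mathfrak{su}(2)$, this orbit is a hyperbolic
$3$-space, which is associative by \eqref{regular}. But it has no non-zero invariant
$2$-form, so $\beta$ and $\varphi$ vanish on it. This case does not occur.

Hence $\g_{x(0)}=\mathfrak u(1)$. Let $\C H$ be the Cartan subalgebra which contains
it, and let $E_\pm$ be root vectors, with $\kappa(H,H)=\kappa(E_+,E_-)=1$. The isotropy
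circle multiplies $E_\pm$ by $e^{\pm i\theta}$. Since it is not singular, it rotates the
normal plane of the orbit by $\pm2\theta$. The element $k$ with $\theta=\pi/2$ thus
sends $x(t)$ to $x(-t)$. So $\Ad(k)$ exchanges $Q_t$ and $Q_{-t}$, and $\Ad(k^2)$
preserves $Q_t$. It follows that $Q_t(H,E_\pm)=0$, that
$$
p=Q_t(H,H)\quad\text{and}\quad r=Q_t(E_+,E_+)\,Q_t(E_-,E_-)
$$
are even functions of $t$, and that $w=Q_t(E_+,E_-)$ is odd.

We have $p(0)=0$, since $\C H$ contains $\g_{x(0)}$. We also have $\dot w(0)\neq0$.
Indeed $\eta_0$ vanishes on $\C H$, by invariance under the circle, so $d\eta_0$
vanishes on $\C E_+\oplus\C E_-$. If $\dot w(0)$ were zero, $\dot Q_0$ would vanish. The
part of type $(2,0)$ of $\dot b_0$ vanishes on $\C E_+\oplus\C E_-$ as well, since
$b_t^{2,0}(E_+,E_-)$ is even. Then $i_{\dot x(0)}\varphi$ would vanish on this
$4$-plane. But by Lemma \ref{linear}(3) it restricts there to the real part of a
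complex volume form.

The eigenvalues of $A^2$ are $p^2$ and $(\sqrt r\pm|w|)^2$, so that
$$
\Delta=(p^2-4r)(p^2-4|w|^2).
$$
For small $t>0$ we have $|p|<2|w|$. Since $\Delta>0$, we also have $4r>p^2$, and hence
$$
a(t)=\sqrt{r(t)}+|w(t)| .
$$
Now $\sqrt{r(t)}\geq\sqrt{r(0)}-O(t^2)$ and $|w(t)|\sim|\dot w(0)|\,t$. Thus $a(t)$
exceeds its limit at $0$.

A monotone function on an interval cannot increase away from both ends, so the proof
is complete.
\end{proof}

\subsection{The Anosov flow.}

\begin{Theo}\label{main}
Let $\varphi$ be an exact $G_2$-structure on a closed connected manifold $M$. Then
$\g=0$ or $\g\simeq\slr$. In the second case the orbits in $M$ are compact and
$3$-dimensional, and their space is a compact $4$-orbifold on which $\xi$ generates an
Anosov flow.
\end{Theo}

\begin{proof}
The first assertion follows from Propositions \ref{list}, \ref{split} and
\ref{complex}. Let $\g=\slr$. The orbits in $M$ are compact because
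$\Gamma_0\backslash G$ is compact. The action of $\Gamma G$ is proper, cocompact and
locally free (Lemma \ref{free}), so its orbit space is a compact $4$-orbifold. The
canonical objects $\xi$ and $q$ descend to it.

By Proposition \ref{lyapunov} and compactness, there are $c,c'>0$ such that every
trajectory $u(t)$ of the linearized flow on the normal bundle of $\xi$ satisfies
$$
\frac{d}{dt}\,q(u)\geq c|u|^2\geq c'|q(u)| .
$$
The cone $\{q\geq0\}$ is therefore strictly invariant and exponentially expanded in
the future, and so is the cone $\{q\leq0\}$ in the past. As $q$ is non-degenerate, this
is the classical criterion for a flow to be Anosov (\cite{Le}, \cite{Wo}). The unstable
bundle has rank $2$ and the stable bundle has rank $1$.
\end{proof}

Table \ref{table} summarizes the obstructions that we have met.

\begin{table}[hbp!]
\begin{tabular}{|c|c|}
\hline
local symmetry & obstruction\\
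\hline
circle, compact simple ideal & Stokes' formula\\
\hline
$T^2$ & maximum of $h^2$\\
\hline
$T^3$ & rational values of $h$\\
\hline
$T^4$ & flat connection with $c(A)=0$\\
\hline
semisimple, dimension $\geq8$ & isotropy of the principal orbits\\
\hline
$\slr\oplus\slr$ & signature of the Lyapunov form\\
\hline
$\slc$ & monotonicity of $a$\\
\hline
\end{tabular}
\caption{Symmetries which an exact $G_2$-structure cannot have}\label{table}
\end{table}

\section{Appendix}

The first identity of \eqref{energy} is the energy identity for the Fueter operator
(see \cite{HNS}). We use it to prove the following lemma. Stokes' formula, elliptic
theory and Poincar\'e duality are used in their orbifold versions.

\begin{Lem}\label{vanishing}
Let $B$ be a closed connected oriented Riemannian $3$-orbifold. Let $V$ be a flat
bundle of rank $4$ on $B$, with a parallel volume form and a metric which need not be
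parallel. Suppose that a section $h$ of $\Lambda^2V^*$ satisfies \eqref{positive} at
each point, in suitable direct orthonormal bases. Then:
\begin{enumerate}
\item for every $A\in\Omega^1(B,V)$ there is a section $s$ of $V$ with $c(A+ds)=0$;
\item $H^1(B,V)=H^2(B,V)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
We first show that $H^0(B,V)=0$. Let $s\neq0$ be a parallel section. Its annihilator
$E\subset V^*$ is a flat bundle of rank $3$ with a parallel volume form. The section
$u=i_sh$ of $E$ has differential $-\sum e^j\otimes i_s\omega_j$, which is an isomorphism
$TB\to E$. Then $\det(du,du,du)=d\big(\det(u,du,du)\big)$ is an exact volume form, which
is absurd.

If $A\in\Omega^1(B,V)$ is closed, the differential of the $2$-form
$(u,u')\mapsto h(Au,Au')$ is $q(A)\vol_B$. By \eqref{energy},
\begin{equation}\label{integral}
\int_B|A|^2=\int_B|c(A)|^2\qquad\text{if }dA=0.
\end{equation}

The operator $Ds=c(ds)$ is elliptic. It differs from its formal adjoint by a term of
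order zero, so its index is zero. If $Ds=0$, then $ds=0$ by \eqref{integral}, and so
$s=0$. Hence $D$ is surjective, which proves (1). If moreover $A$ is closed,
\eqref{integral} gives $A+ds=0$. Thus $H^1(B,V)=0$.

The parallel volume form identifies $\Lambda^2V^*$ with $\Lambda^2V$. It sends the
$\omega_j$ to a common positive multiple of the dual bivectors
$e_4\wedge e_5+e_6\wedge e_7$, etc. So $V^*$ satisfies the hypotheses of the lemma for a
multiple of the dual metric, and $H^1(B,V^*)=0$. By Poincar\'e duality, $H^2(B,V)=0$.
\end{proof}

\end{document}
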